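\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ov}{\overline}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\n}{\{1,\dots,n\}}

\begin{document}
\title{On homotopy trivializing numbers of links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10, 05C35}
\keywords{Link-homotopy, crossing changes, Milnor invariants, $C_k$-moves, girth}

\begin{abstract}
The homotopy trivializing number of a link is the least number of crossing changes that make it link-homotopically trivial. We show that its largest value on $n$-component links with vanishing linking numbers is $n^2-O(n\log^2n)$. This settles the asymptotic form of a problem of Bosman, Davis, Martin, Otto and Vance, whose bounds had leading terms $\frac23n^2$ and $n^2$. We also determine, for every $k$, the asymptotics of the number of crossing changes needed to reach a $C_k$-trivial link.
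\end{abstract}
\maketitle

\section{Introduction}

The \emph{homotopy trivializing number} $n_h(L)$ of a link $L$ in $S^3$ is the least number of crossing changes that turn $L$ into a link-homotopically trivial link. It is at least the sum $\Lambda(L)$ of the absolute values of the linking numbers. Davis, Orson and Park, who introduced this invariant, showed that the difference is bounded in terms of the number of components \cite{DOP}. So
$$c(n):=\max\{\,n_h(L)-\Lambda(L)\mid L\text{ has $n$ components}\,\}$$
is finite. It measures how many crossing changes can be forced by the higher order link-homotopy invariants.

Bosman, Davis, Martin, Otto and Vance posed the problem of determining $c(n)$, and proved that
\begin{equation}\label{known}
2\lceil n(n-2)/3\rceil\le c(n)\le (n-1)(n-2)
\end{equation}
\cite{BDMOV}. Their lower bound comes from the study of $4$-component sublinks. In this paper we use sublinks with about $\log n$ components to show that the upper bound is asymptotically sharp.

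\begin{thm}\label{main}
For all $n\ge3$, there is an $n$-component link $L$ with vanishing linking numbers such that
$$n_h(L)\ge n(n-1)-200\,n\,(2+\log n)^2 .$$
In particular, $c(n)=n^2-O(n\log^2 n)$.
\end{thm}

\noindent Here $\log$ is the natural logarithm. We do not find the exact value of $c(n)$: the order of $n^2-c(n)$ is only shown to lie between $n$ and $n\log^2n$.

Theorem \ref{main} follows from a result on Milnor invariants of bounded length. Call a link \emph{$k$-null} if its Milnor invariants of length $\le k$ with distinct indices all vanish (see \S\ref{milnor}). Let $h(n,k)$ be the least integer such that every $n$-component link with vanishing linking numbers can be made $k$-null by at most $h(n,k)$ crossing changes. Let $\mathrm{ex}(n,k)$ be the largest number of edges in a graph with $n$ vertices and no cycle of length $\le k$.

\begin{thm}\label{length}
Let $k\ge4$, and set $\ell=2\lfloor k/2\rfloor$. Then
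$$n(n-1)-26\,\ell^2n^{1+2/\ell}<h(n,k)\le n(n-1)-2\,\mathrm{ex}(n,k).$$
\end{thm}

\noindent The girth conjecture of Erd\H{o}s predicts that $\mathrm{ex}(n,k)$ has order $n^{1+2/\ell}$. Incidence graphs of projective planes and the graphs of Benson \cite{Be} confirm this for $\ell=4,6,10$. So we have the following.

\begin{cor}
For $k\in\{4,5,6,7,10,11\}$, the difference $n^2-h(n,k)$ has order exactly $n^{1+1/\lfloor k/2\rfloor}$.
\end{cor}

Next, we consider the $C_k$-equivalence of Habiro \cite{H}. A link is \emph{$C_k$-trivial} if it is $C_k$-equivalent to the unlink. Let $u(n,k)$ be the least integer such that every $n$-component link with vanishing linking numbers can be made $C_k$-trivial by at most $u(n,k)$ crossing changes. This number is zero for $k\le 2$. Bosman, Davis, Martin and Vance, who denote it by $C(n,k)$, proved that $u(n,k)\le n^2$, and that $u(n,k)\ge 2\lceil n(n-2)/3\rceil+n$ for $k\ge4$ and $n\ge 3$. They asked whether $u(n,k)=n^2$ \cite{BDMV}. The answer is negative for $k=3$, and asymptotically positive for all $k\ge4$.

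\begin{thm}\label{Ck}
We have $u(n,3)=n+2\lfloor (n-1)^2/4\rfloor$. For $k\ge4$ and any even integer $\ell$ with $4\le\ell\le k$, we have
$$n^2-26\,\ell^2n^{1+2/\ell}<u(n,k)\le n^2 .$$
\end{thm}

Lemmas \ref{ends} and \ref{dual} correspond to a device of Meilhan and Yasuhara \cite[\S4]{MY}, see also \cite{HM}. A tree clasper can be traded for linear ones whose two ends are leaves \emph{chosen in advance}, and the resulting linear trees are dual to Milnor invariants. In \cite{MY} the ends are put on the component which the tree meets twice. Here we choose them according to the pairs of components between which crossings are changed. The use of a weighted graph to record these pairs is due to \cite{BDMOV}. The main new ingredient is Proposition \ref{ideal}, which constrains the Milnor invariants indexed by the cycles of pairs with no crossing change.

Section \ref{milnor} contains the facts that we need on Milnor invariants and linear trees, and Section \ref{upper} gives the upper bound of Theorem \ref{length}. Proposition \ref{ideal} is proved in Section \ref{path}, and Section \ref{cycles} provides a lemma on cycles in graphs. These two results are combined in Section \ref{proofs} to prove the three theorems.

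\section{Milnor invariants and linear trees}\label{milnor}

\subsection{Definitions}

All links are ordered and oriented. For a group $G$, we write $G=\Gamma_1G\supset\Gamma_2G\supset\cdots$ for the lower central series, and $[x,y]=xyx^{-1}y^{-1}$.

Fix a diagram of an $n$-component link $L$, with a base point on each component. Let $\pi$ be the group of $L$, and let $x_i$ and $\lambda_i$ be the meridian and longitude at the $i^{th}$ base point. For every $q$, we can write $\lambda_i$ modulo $\Gamma_q\pi$ as a word in the free group $F$ on $x_1,\dots,x_n$, and
\begin{equation}\label{pres}
\pi/\Gamma_q\pi\cong\langle x_1,\dots,x_n\mid [x_1,\lambda_1],\dots,[x_n,\lambda_n],\ \Gamma_qF\rangle
\end{equation}
by \cite[Theorem 4]{M2}. For a sequence $I=i_1\dots i_d$ of \emph{length} $d\le q$, let $\mu_L(I)$ be the coefficient of $X_{i_1}\cdots X_{i_{d-1}}$ in the Magnus expansion $x_i\mapsto1+X_i$ of the word $\lambda_{i_d}$. We call $I$ \emph{non-repeating} if its entries are distinct. Its \emph{support} is the set of its entries.

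Thus $L$ is $k$-null if $\mu_L(I)=0$ for all non-repeating $I$ of length $\le k$. In that case the integers $\mu_L(I)$, for $I$ non-repeating of length $k+1$, are link-homotopy invariants of the sublink given by the support of $I$ \cite{M1,M2}. A link is $2$-null when its linking numbers vanish. Link-homotopically trivial links are $k$-null for all $k$, and $C_k$-trivial links are $k$-null \cite[Theorem 7.2]{H}.

For a string link $\sigma$, all the integers $\mu_\sigma(I)$ are invariants, and they can be used to compute those of its closure \cite{HL}. Let $P_n$ be the pure braid group. The Milnor invariants of length $\le d$ vanish on $\Gamma_dP_n$. The following is therefore a special case of \cite[Lemma 3.3]{MY}.

\begin{lem}\label{add}
Let $\sigma$ be a string link and let $\beta\in\Gamma_{d-1}P_n$. Then $\mu_{\sigma\beta}(I)=\mu_\sigma(I)+\mu_\beta(I)$ for all $I$ of length $\le d$.
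\end{lem}

\subsection{Linear trees with prescribed ends}

In terms of Milnor invariants, the freedom to choose the ends of linear trees reads as follows.

\begin{lem}[cf. \cite{M1}]\label{ends}
Let $L$ be a $(d-1)$-null link, let $S\subset\n$ have $d$ elements, and let $a\ne b$ be in $S$. Suppose that $\mu_L(I)=0$ for all non-repeating $I$ with support $S$ which begin with $a$ and end with $b$. Then $\mu_L(I)=0$ for all non-repeating $I$ with support $S$.
\end{lem}

\begin{proof}
We use the cyclic symmetry and the shuffle relations of \cite[Theorem 6]{M2}. By the former, it suffices to consider sequences ending with $b$. By the latter, the part of the expansion of $\lambda_b$ which is multilinear in the $X_i$ $(i\in S\setminus\{b\})$ is a Lie polynomial. A multilinear Lie polynomial is determined by the coefficients of the monomials beginning with $X_a$.
\end{proof}

It is convenient to represent linear trees by braids. Let $A_{ij}=A_{ji}$ be the standard generators of $P_n$. For a non-repeating sequence $I=i_1\dots i_d$, define $B_I\in\Gamma_{d-1}P_n$ by
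$$B_{i_1i_2}=A_{i_1i_2},\qquad B_{i_1i_2\dots i_d}=[A_{i_1i_2},B_{i_2\dots i_d}].$$
This braid plays the role of the linear tree with ends $i_1$ and $i_d$. The next lemma is a form of a computation of Milnor \cite{M1}.

\begin{lem}\label{dual}
Let $I$ and $I'$ be non-repeating sequences of length $d$. Suppose that they have different supports, or that they have the same first entry and the same last entry. Then $\mu_{B_I}(I')=\pm1$ if $I'=I$, and $\mu_{B_I}(I')=0$ otherwise.
\end{lem}

\begin{proof}
Deleting a strand in the support of $I$ makes $B_I$ trivial. This proves the claim when the supports are different.

Let $t_{ij}$ be the class of $A_{ij}$ in the graded Lie ring of $P_n$, and set $y_j=t_{ji_d}$. For $i,j,m,i_d$ distinct, the pure braid relations give $[t_{ij},y_j]=[y_j,y_i]$ and $[t_{ij},y_m]=0$. So the class of $B_I$ is
$$[y_{i_{d-1}},[\,\dots,[y_{i_2},y_{i_1}]\dots]].$$
Hence, modulo $\Gamma_dP_n$, the braid $B_I$ is one in which the strand $i_d$ describes this commutator of the meridians of the other strands, which are straight. In degree $d-1$, the only monomial of its Magnus expansion that begins with $X_{i_1}$ is $\pm X_{i_1}\cdots X_{i_{d-1}}$.
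\end{proof}

\section{Crossing changes and graphs of large girth}\label{upper}

The following is the upper bound of Theorem \ref{length}. For $k=n$ it gives the number $(n-1)(n-2)$ of \eqref{known}, and its proof follows the plan of \cite{BDMOV} of absorbing higher order terms into commutators.

\begin{prop}\label{girth}
For all $k\ge3$, we have $h(n,k)\le n(n-1)-2\,\mathrm{ex}(n,k)$.
\end{prop}

\begin{proof}
Let $H$ be a graph on $\n$ with $\mathrm{ex}(n,k)$ edges and no cycle of length $\le k$. Let $G$ be the set of pairs which are not edges of $H$. Write a given $2$-null link as the closure of a string link $\sigma$, and consider braids of the form
$$\beta=\prod_{\{i,j\}\in G}[A_{ij},h_{ij}]\qquad(h_{ij}\in P_n),$$
where the product is taken in a fixed order. One crossing change trivializes $A_{ij}^{\pm1}$, so $\sigma\beta$ is obtained from $\sigma$ by $2|G|=n(n-1)-2\,\mathrm{ex}(n,k)$ crossing changes. We show by induction on $d\le k$ that the $h_{ij}$ can be chosen so that the closure of $\sigma\beta$ is $d$-null. For $d=2$, take $h_{ij}=1$.

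Let $d\ge3$, and suppose that the closure of $\sigma\beta$ is $(d-1)$-null. Each set $S$ of $d$ vertices spans a forest in $H$. So we can choose $a_S\ne b_S$ in $S$ such that $a_S$ has no neighbor in $S\setminus\{b_S\}$. Let $\mathcal I$ be the set of non-repeating sequences of length $d$ which begin with $a_S$ and end with $b_S$, where $S$ is their support.

If $I=i_1\dots i_d\in\mathcal I$, then $\{i_1,i_2\}\in G$. Replacing $h_{i_1i_2}$ by $h_{i_1i_2}(B_{i_2\dots i_d})^z$ multiplies $\beta$ by $(B_I)^z$ modulo $\Gamma_dP_n$. By Lemmas \ref{add} and \ref{dual}, this changes $\mu_{\sigma\beta}(I)$ by $\pm z$. It changes neither the invariants of length $<d$ nor those indexed by the other elements of $\mathcal I$. We can thus arrange that $\mu_{\sigma\beta}(I)=0$ for all $I\in\mathcal I$, and Lemma \ref{ends} completes the induction.
\end{proof}

\section{Crossing changes and path algebras}\label{path}

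Throughout this section we fix an integer $\ell\ge4$.

\subsection{Patterns}

If a sequence of crossing changes relates two $2$-null links, then the number $N_{ij}$ of changes between the $i^{th}$ and the $j^{th}$ components is even for all $i\ne j$.

\begin{defi}
A \emph{pattern} is a family $N=(N_{ij})$ of non-negative even integers, indexed by the unordered pairs of distinct elements of $\n$. Its \emph{size} is $\sum_{i<j}N_{ij}$. Its \emph{graph} $H$ has vertex set $\n$, and its edges are the pairs with $N_{ij}=0$. A pair is \emph{light} if $N_{ij}=2$, and \emph{heavy} if $N_{ij}\ge4$.
\end{defi}

A \emph{path} with $t$ edges is a sequence $v_0\dots v_t$ of distinct vertices of $H$ in which consecutive vertices are adjacent. In particular, paths are oriented, and they are non-repeating sequences.

Let $R$ be the $\Q$-vector space with basis the paths with at most $\ell-1$ edges. We make $R$ an associative algebra as follows. The product of two paths is their concatenation, if the first ends where the second begins and the concatenation is again a basis element. Otherwise the product is zero. The one-vertex paths $e_1,\dots,e_n$ are orthogonal idempotents with sum $1$. The paths with at least one edge span an ideal $\rr$, and we have
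\begin{equation}\label{nil}
\rr^\ell=0\qquad\text{and}\qquad e_i\rr e_i=0\quad(1\le i\le n).
\end{equation}

For an $(\ell-1)$-null link $L$ and $a\ne b$, set
$$\Psi_{ab}(L):=\sum_P\mu_L(P)\,P\ \in\ e_a\rr^{\ell-1}e_b,$$
where $P$ runs over the paths from $a$ to $b$ with $\ell-1$ edges.

\subsection{Representations of link groups}

Consider elements $\xi_{ij}\in e_i\rr e_j$ $(i\ne j)$ such that $\xi_{ij}$ is the path $ij$ if $\{i,j\}$ is an edge of $H$, and $\xi_{ij}\in\rr^2$ otherwise. Set $X_i=\sum_{j\ne i}\xi_{ij}$, and define a homomorphism
$$\rho:F\longrightarrow 1+\rr,\qquad \rho(x_i)=1+X_i .$$
By \eqref{nil}, $\rho$ is trivial on $\Gamma_\ell F$, and
\begin{equation}\label{X}
X_i=e_iX_i,\qquad X_iRe_i=0,\qquad X_iRX_i=0 .
\end{equation}
In particular $\rho(x_i^{-1})=1-X_i$ and $\rho(x_i)e_i=e_i$.

\begin{lem}\label{rep}
For any choice of the $\xi_{ij}$, we have the following.
\begin{enumerate}
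\item If $L$ is $(\ell-1)$-null, then $\rho(\lambda_b)e_b=e_b+\sum_{a\ne b}\Psi_{ab}(L)$ for all $b$.
\item If $L$ is $\ell$-null, then $\rho(\lambda_b)e_b=e_b$ for all $b$, and $\rho$ induces a homomorphism from the group of $L$ to $1+\rr$.
\end{enumerate}
\end{lem}

\begin{proof}
The element $\rho(\lambda_b)$ is the Magnus expansion of $\lambda_b$ evaluated at the $X_i$. Monomials of degree $\ge\ell$ or with a repeated variable vanish, and those containing $X_b$ annihilate $e_b$. So if $L$ is $(\ell-1)$-null, then
$$\rho(\lambda_b)e_b=e_b+\sum\mu_L(i_1\dots i_{\ell-1}b)\,\xi_{i_1i_2}\cdots\xi_{i_{\ell-1}b},$$
the sum being over non-repeating sequences. If $i_1\dots i_{\ell-1}b$ is a path, then the product of the $\xi$'s is this path. Otherwise the product lies in $\rr^\ell=0$. This proves (1).

If $L$ is $\ell$-null, then $\rho(\lambda_b)-1$ is a combination of monomials containing $X_b$. By \eqref{X}, it annihilates $e_b$ and commutes with $X_b$. So (2) follows from \eqref{pres} with $q=\ell$.
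\end{proof}

\subsection{The ideal of the heavy pairs}

We now show that the elements $\Psi_{ab}$, for $\{a,b\}$ an edge of $H$, are controlled by the heavy pairs alone.

\begin{prop}\label{ideal}
Suppose that an $(\ell-1)$-null link $L$ is turned into an $\ell$-null link $L_0$ by crossing changes with pattern $N$, together with any number of self-crossing changes. Then one can choose $N_{ij}-1$ elements of $e_iRe_j$ for each ordered heavy pair $(i,j)$, so that the two-sided ideal $J$ generated by all these elements contains $\Psi_{ab}(L)$ whenever $\{a,b\}$ is an edge of $H$.
\end{prop}

\begin{proof}
Crossing changes are performed along arcs, which can be made disjoint and then shrunk. So we may suppose that a diagram of $L$ is obtained from a diagram of $L_0$ by changing some \emph{marked} crossings, exactly $N_{ij}$ of which are between the components $i$ and $j$. We use the same base points in both diagrams.

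Let $\pi$ be the group of $L_0$. For a point $q$ on the $i^{th}$ component, let $w(q)\in\pi$ be the product of the Wirtinger generators of the arcs passed under on the way from the base point to $q$, each raised to the sign of the crossing. The Wirtinger generator at $q$ is $w(q)^{-1}x_iw(q)$. The product $w_i$ read along the whole component is the longitude times a power of $x_i$.

An \emph{ordered crossing} $s$ of \emph{type} $(i,j)$ is a marked crossing with an ordering of its two strands, the first on the component $i$ and the second on the component $j$. We allow $i=j$. Denote by $\bar s$ the same crossing with the opposite ordering, and by $\eta_s$ its sign in $L$. Let $q$ and $q'$ be points just before the crossing on the first and second strands, and set
$$g_s:=w(q)w(q')^{-1}\in\pi,\qquad \theta_s:=X_i\,\rho(g_s)\,e_j\in e_i\rr e_j .$$
Here $\rho$ is regarded as a homomorphism on $\pi$, by Lemma \ref{rep}(2). Note that $g_{\bar s}=g_s^{-1}$, and that $\theta_s=0$ if $i=j$.

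\smallskip
\noindent\emph{Step 1: choice of $\rho$.}
For each ordered pair $(i,j)$ with $N_{ij}>0$, fix one ordered crossing $s(i,j)$ of type $(i,j)$. The condition $\theta_{s(i,j)}=0$ reads
\begin{equation}\label{fix}
\xi_{ij}=-X_i\bigl(\rho(g_{s(i,j)})-1\bigr)e_j .
\end{equation}
Write $g_{s(i,j)}$ modulo $\Gamma_\ell\pi$ as a fixed word in $x_1,\dots,x_n$. The right-hand side of \eqref{fix} lies in $e_i\rr^2e_j$. If the $\xi$'s are changed by elements of $\rr^d$, it changes by an element of $\rr^{d+1}$. Since $\rr$ is nilpotent, the equations \eqref{fix} can be solved simultaneously by iteration. We fix a solution.

Let $J$ be the ideal generated by the $\theta_s$, where $s\ne s(i,j)$ has type $(i,j)$ for some heavy pair. There are $N_{ij}-1$ such generators in $e_iRe_j$.

\smallskip
\noindent\emph{Step 2: the longitudes of $L$.}
Let $d\ge1$, and suppose that $\theta_s\in J+\rr^d$ for all $s$. We claim that, for all $a\ne b$,
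\begin{equation}\label{cong}
\Psi_{ab}(L)\equiv\sum_{s\text{ of type }(a,b)}\eta_s\theta_s\pmod{K},\qquad\text{where }K:=J+\rr^{d+1}.
\end{equation}

Let $s$ have type $(i,j)$, and write $g=\rho(g_s)$. Conjugation by $w(q)$ takes the Wirtinger generators at $q$ and $q'$ to $x_i$ and $g_sx_jg_s^{-1}$. Their images commute modulo $K$, because
$$X_i\cdot gX_jg^{-1}-gX_jg^{-1}\cdot X_i=\theta_sX_jg^{-1}-g\,\theta_{\bar s}X_i\in K .$$
Label the arcs of the diagram of $L_0$ by the images of their generators in $R/K$. At a marked crossing the labels commute, so neither strand changes its label there. The labels therefore satisfy the Wirtinger relations of $L$ as well. They define a homomorphism $\rho'$ on the group of $L$, which sends the $i^{th}$ base meridian to $1+X_i$ and is trivial on the $\ell^{th}$ term of the lower central series.

The product $w'_b$ read along the $b^{th}$ component of $L$ is obtained from $w_b$ by one insertion for each passage through a marked crossing. The inserted letter is the label of the other strand, raised to the power $\eta_s$. (If the component is the underpass in $L_0$, this letter cancels the old one.) Moving the inserted letters to the left gives
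$$\rho'(w'_b)\equiv\Bigl(\prod_sz_s\Bigr)\rho(w_b)\pmod K,\qquad z_s:=\rho(g_s^{-1}x_i^{\eta_s}g_s).$$
Here $s$ runs over the ordered crossings of type $(i,b)$, for all $i$, in their order along the $b^{th}$ component.

Multiply this congruence on the right by $e_b$. By Lemma \ref{rep}(1), the left-hand side becomes $e_b+\sum_a\Psi_{ab}(L)$. By Lemma \ref{rep}(2), we have $\rho(w_b)e_b=e_b$. Moreover
$$z_se_b=e_b+\eta_s\rho(g_s)^{-1}\theta_s\equiv e_b+\eta_s\theta_s
\quad\text{and}\quad z_s\theta_{s'}\equiv\theta_{s'}\pmod K .$$
So the right-hand side becomes $e_b+\sum_s\eta_s\theta_s$. Multiplying on the left by $e_a$, we obtain \eqref{cong}.

\smallskip
\noindent\emph{Step 3: the light pairs.}
We show by induction that $\theta_s\in J+\rr^d$ for all $s$ and all $d\le\ell-1$. This is clear for $d=1$. Suppose that it holds for some $d\le\ell-2$. We only need to consider the case where $s$ has type $(a,b)$ for a light pair, and $s\ne s(a,b)$. The right-hand side of \eqref{cong} is then $\eta_s\theta_s$, and the left-hand side lies in $\rr^{\ell-1}\subset\rr^{d+1}$. Hence $\theta_s\in J+\rr^{d+1}$.

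We can thus apply \eqref{cong} with $d=\ell-1$, in which case $K=J$. If $\{a,b\}$ is an edge of $H$, the sum is empty, and so $\Psi_{ab}(L)\in J$.
\end{proof}

\section{Families of cycles}\label{cycles}

In this section $\ell\ge4$ is even, and $N$ is a pattern with graph $H$. Set $r_{ij}=N_{ij}/2-1$ if $\{i,j\}$ is heavy, and $r_{ij}=0$ otherwise (including when $i=j$). For a path $P$ from $i$ to $j$, set $r(P)=r_{ij}$.

\begin{defi}
Fix a total order on $\n$. An \emph{admissible cycle} is a path $C=v_1\dots v_\ell$ such that $v_\ell$ is adjacent to $v_1$, and such that $v_1$ is its smallest vertex and $v_\ell$ is its largest. An \emph{arc} of $C$ is a path $v_pv_{p+1}\dots v_{p+t}$ with $2\le t\le\ell-2$, where indices are read modulo $\ell$. For a set $\CC$ of admissible cycles, $\mathcal A(\CC)$ denotes the set of paths which are arcs of at least one element of $\CC$. We call $\CC$ \emph{large} if
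$$|\CC|>6\sum_{P\in\mathcal A(\CC)}r(P).$$
\end{defi}

\subsection{Large families give relations}

\begin{lem}\label{poly}
Let $\CC$ be a large set of admissible cycles. There is a nonzero polynomial $f$ on $\Q^{\CC}$, depending only on $N$ and $\CC$, which vanishes at $(\mu_L(C))_{C\in\CC}$ for every link $L$ as in Proposition \ref{ideal}.
\end{lem}

\begin{proof}
Let $\theta_{ij,m}$ $(1\le m<N_{ij})$ be the generators of $J$ in $e_iRe_j$. For a path $P$ from $i$ to $j$, let $\alpha(P,m)$ be its coefficient in $\theta_{ij,m}$. For each edge $\{a,b\}$ of $H$ with $a<b$ in the chosen order, fix an expression
$$\Psi_{ab}(L)=\sum\alpha'(Q_1,Q_2,m)\,Q_1\,\theta_{ij,m}\,Q_2\qquad(\alpha'(Q_1,Q_2,m)\in\Q),$$
where $(i,j)$ is heavy, $Q_1$ is a path from $a$ to $i$ and $Q_2$ is a path from $j$ to $b$. Taking the coefficient of $C\in\CC$, we get
\begin{equation}\label{bil}
\mu_L(C)=\sum_{C=Q_1PQ_2}\ \sum_m\alpha(P,m)\,\alpha'(Q_1,Q_2,m),
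\end{equation}
where the two ends of $P$ form a heavy pair.

These ends are not adjacent in $H$, so $P$ is an arc of $C$. So is the complementary path $Q$, which consists of $Q_2$, the edge $ba$ and $Q_1$. The path $Q$ determines $(Q_1,Q_2)$, since $a$ and $b$ are its smallest and largest vertices. Thus each arc in $\mathcal A(\CC)$ with heavy ends $\{i,j\}$ indexes at most $2(N_{ij}-1)\le6r_{ij}$ of the numbers $\alpha$ and $\alpha'$ in \eqref{bil}.

Since $\CC$ is large, the right-hand sides of \eqref{bil} are $|\CC|$ fixed polynomials in fewer than $|\CC|$ variables. They are therefore algebraically dependent.
\end{proof}

\subsection{Existence of large families}

The proof of the next lemma counts closed walks weighted by inverse degrees. This technique comes from work on rainbow cycles \cite{JS,KLLT}.

\begin{lem}\label{large}
If $N$ has size at most $n(n-1)-26\,\ell^2n^{1+2/\ell}$, then for some total order there is a large set of admissible cycles.
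\end{lem}

\begin{proof}
Set $\nu=n^{1/\ell}$ and $\delta=13\,\ell^2\nu^2$. For $S\subset\n$, let $E(S)$ be the number of edges of $H$ inside $S$, minus the sum of the $r_{ij}$ over the unordered pairs in $S$. The size of $N$ is $n(n-1)-2E(\n)$, so $E(\n)\ge\delta n$.

Take a minimal nonempty set $S$ with $E(S)\ge\delta|S|$. From now on we work in the subgraph spanned by $S$. Let $d_v$ be the degree of $v$, and let $r_v=\sum_{u\in S}r_{uv}$. We have $|S|\ge2$, and minimality gives $d_v-r_v=E(S)-E(S\setminus\{v\})>\delta$. Hence
\begin{equation}\label{deg}
d_v>\delta\qquad\text{and}\qquad r_v<d_v\qquad(v\in S).
\end{equation}

Let $W$ be the symmetric matrix with $W_{uv}=(d_ud_v)^{-1/2}$ if $u$ and $v$ are adjacent, and $W_{uv}=0$ otherwise. Let $(\phi_p)$ be an orthonormal basis of eigenvectors, with eigenvalues $\kappa_p$. Set
$$m_t(v)=\sum_p|\kappa_p|^t\phi_p(v)^2,\qquad T_t=\sum_vm_t(v)=\sum_p|\kappa_p|^t .$$
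The vector $(\sqrt{d_v})$ has eigenvalue $1$, so $T_\ell\ge1$. The Cauchy--Schwarz and H\"older inequalities give, for $2\le t\le\ell-2$,
\begin{gather}
(W^t)_{uv}\le\sqrt{m_t(u)m_t(v)},\qquad m_t(v)m_{\ell-t}(v)\le m_2(v)m_{\ell-2}(v),\label{CS}\\
T_t\le n^{1-t/\ell}\,T_\ell^{\,t/\ell}\le\nu^{\ell-t}T_\ell .\label{Hol}
\end{gather}
Also $m_2(v)=(W^2)_{vv}\le1/\delta$, by \eqref{deg}. Define the \emph{weight} of a sequence of vertices by $\omega(v_1\dots v_t)=(d_{v_1}\cdots d_{v_t})^{-1}$.

We first count cycles. Since $\ell$ is even, the closed walks $v_1\dots v_\ell$ have total weight $\mathrm{tr}\,W^\ell=T_\ell$. Two consecutive vertices of such a walk are distinct. For $2\le t\le\ell-2$ and a given $p$, the walks with $v_p=v_{p+t}$ have total weight
$$\sum_v(W^t)_{vv}(W^{\ell-t})_{vv}\le\frac{T_{\ell-2}}{\delta}\le\frac{\nu^2T_\ell}{\delta}=\frac{T_\ell}{13\ell^2},$$
by \eqref{CS} and \eqref{Hol}. There are fewer than $\ell^2/2$ pairs of positions, so the closed walks with distinct vertices have total weight at least $\frac{25}{26}T_\ell$. For a random total order, each of them is admissible with probability $1/(\ell(\ell-1))$. We can thus fix an order such that
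\begin{equation}\label{lower}
\sum_{C\text{ admissible}}\omega(C)\ge\frac{25\,T_\ell}{26\,\ell^2}.
\end{equation}

We next count arcs. By \eqref{CS} and \eqref{deg}, the sum of $r(P)\omega(P)$ over the paths $P$ with $t$ edges is at most
$$\sum_{u,v}r_{uv}\frac{(W^t)_{uv}}{\sqrt{d_ud_v}}
\le\sum_{u,v}\frac{r_{uv}}2\Bigl(\frac{m_t(u)}{d_u}+\frac{m_t(v)}{d_v}\Bigr)
=\sum_v\frac{r_v}{d_v}m_t(v)\le T_t .$$
For an arc $P$, let $\omega^*(P)$ be the largest weight of an admissible cycle having $P$ as an arc. If $P$ has $t$ edges, such a cycle has $\ell-t-1$ further vertices, so $\omega^*(P)\le\delta^{t+1-\ell}\omega(P)$. Using \eqref{Hol} and $\nu/\delta\le1/2$, we obtain
\begin{equation}\label{upperw}
6\sum_Pr(P)\omega^*(P)\le6\,T_\ell\sum_{j\ge2}\delta^{1-j}\nu^j\le\frac{12\,\nu^2T_\ell}{\delta}=\frac{24\,T_\ell}{26\,\ell^2}.
\end{equation}

For $\tau>0$, let $\CC_\tau$ be the set of admissible cycles of weight $>\tau$. By \eqref{lower} and \eqref{upperw},
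$$\int_0^\infty\Bigl(|\CC_\tau|-6\sum_{P\in\mathcal A(\CC_\tau)}r(P)\Bigr)d\tau
=\sum_C\omega(C)-6\sum_Pr(P)\omega^*(P)>0 .$$
So $\CC_\tau$ is large for some $\tau$.
\end{proof}

\section{Links with large trivializing numbers}\label{proofs}

\subsection{Generic products of linear trees}

\begin{prop}\label{generic}
Let $\ell\ge4$ be even. There is an $(\ell-1)$-null link $L$ with $n$ components such that every sequence of crossing changes from $L$ to an $\ell$-null link contains more than $n(n-1)-26\,\ell^2n^{1+2/\ell}$ changes between distinct components.
\end{prop}

\begin{proof}
Let $z=(z_I)$ be a family of integers indexed by all non-repeating sequences of length $\ell$. Let $L(z)$ be the closure of $\prod_I(B_I)^{z_I}$, where the product is taken in a fixed order. This link is $(\ell-1)$-null. By Lemma \ref{add}, its Milnor invariants of length $\ell$ are linear functions of $z$.

Let $N$ be a pattern of size at most $n(n-1)-26\,\ell^2n^{1+2/\ell}$. Choose an order and a large set $\CC$ by Lemma \ref{large}, and a polynomial $f$ by Lemma \ref{poly}. Two admissible cycles with the same support have the same first vertex and the same last vertex. So, by Lemma \ref{dual}, the linear map $z\mapsto(\mu_{L(z)}(C))_{C\in\CC}$ is onto $\mathbb Z^{\CC}$. Its composite with $f$ is thus a nonzero polynomial $f_N(z)$. If $L(z)$ can be made $\ell$-null with pattern $N$, then $f_N(z)=0$.

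There are finitely many such patterns. So there is an integer point $z$ at which none of the $f_N$ vanishes, and we take $L=L(z)$.
\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{length}}

\begin{proof}[Proof of Theorem \ref{length}]
A $k$-null link is $\ell$-null, so the lower bound follows from Proposition \ref{generic}. The upper bound is Proposition \ref{girth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $n<8$ the stated bound is negative. For $n\ge8$, let $\ell$ be the smallest even integer with $\ell\ge\log n$. Then $4\le\ell<2+\log n$ and $26\,n^{2/\ell}\le26\,e^2<200$. A link-homotopically trivial link is $\ell$-null, so the link of Proposition \ref{generic} has the required property. The last assertion follows, using the upper bound in \eqref{known}.
\end{proof}

\subsection{Proof of Theorem \ref{Ck}}

Denote by $a_m$ the coefficient of $z^m$ in the Conway polynomial. We use the following case of a theorem of Taniyama and Yasuhara \cite{TY}. A $3$-null link $K_1\cup\dots\cup K_n$ is $C_3$-trivial if and only if $a_2(K_i)=0$ for all $i$ and $a_3(K_i\cup K_j)$ is even for all $i\ne j$.

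\begin{lem}\label{self}
A $3$-null link can be made $C_3$-trivial by at most one self-crossing change on each component.
\end{lem}

\begin{proof}
Push a thin finger out of $K_i$ along a loop, until its tip passes over $K_i$ next to its base, and consider one of the two crossings at the tip. Smoothing it splits $K_i$ into two components $U$ and $V$, where $U$ follows the loop. The numbers $\lk(U,K_j)$ $(j\ne i)$ can be prescribed by the choice of the loop. The number $\lk(U,V)$ can then be prescribed by twisting the finger.

By the skein relation, changing this crossing changes $a_2(K_i)$ by $\pm\lk(U,V)$, and changes $a_3(K_i\cup K_j)$ by $\pm a_2(U\cup V\cup K_j)$. For a $3$-component link, $a_2$ is the second elementary symmetric function of the three linking numbers \cite{Ho}. Since $\lk(V,K_j)=-\lk(U,K_j)$, we get $a_2(U\cup V\cup K_j)=-\lk(U,K_j)^2$.

So one self-crossing change on $K_i$ makes $a_2(K_i)$ zero and makes all the $a_3(K_i\cup K_j)$ even. The link remains $3$-null, and the sublinks not containing $K_i$ are unchanged. We do this for $i=1,\dots,n$ in turn.
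\end{proof}

\begin{proof}[Proof of Theorem \ref{Ck}]
The coefficient $a_2$ of a knot is an invariant of $C_3$-equivalence \cite{H}. By tying local trefoils, we can arrange that all components of a given link have $a_2\ne0$, without changing its link-homotopy class. At least $n$ self-crossing changes are then needed to make it $C_k$-trivial, for any $k\ge3$.

Suppose that $k\ge4$, and apply this to the link of Proposition \ref{generic}. The conclusion of that proposition still holds, since it allows arbitrary self-crossing changes. As $C_k$-trivial links are $\ell$-null, we get $u(n,k)>n+n(n-1)-26\,\ell^2n^{1+2/\ell}$. The bound $u(n,k)\le n^2$ is proved in \cite{BDMV}.

Now suppose that $k=3$. By Mantel's theorem, $\mathrm{ex}(n,3)=\lfloor n^2/4\rfloor$, so
$$n(n-1)-2\,\mathrm{ex}(n,3)=2\lfloor(n-1)^2/4\rfloor .$$
The upper bound thus follows from Proposition \ref{girth} and Lemma \ref{self}.

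For the lower bound, take the closure of $\prod_{i<j<m}B_{ijm}$, and tie local trefoils as above. By Lemmas \ref{add} and \ref{dual}, all its triple linking numbers are nonzero. Consider a sequence of crossing changes making it $C_3$-trivial. Triple linking numbers are link-homotopy invariants, so the graph of the pattern of this sequence has no triangle. The pattern therefore has size at least $n(n-1)-2\,\mathrm{ex}(n,3)$. Adding the $n$ self-crossing changes gives the result.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Be} C. T. Benson, \emph{Minimal regular graphs of girths eight and twelve}, Canad. J. Math. \textbf{18} (1966), 1091--1094.
\bibitem{BDMOV} A. Bosman, C. W. Davis, T. Martin, C. Otto and K. Vance, \emph{How many crossing changes or Delta-moves does it take to get to a homotopy trivial link?}, arXiv:2412.18075.
\bibitem{BDMV} A. Bosman, C. W. Davis, T. Martin and K. Vance, \emph{Gordian distance and clasper surgery for links}, arXiv:2605.03062.
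\bibitem{DOP} C. W. Davis, P. Orson and J. Park, \emph{The relative Whitney trick and its applications}, Selecta Math. \textbf{28} (2022); arXiv:2104.06449.
\bibitem{HL} N. Habegger and X.-S. Lin, \emph{The classification of links up to link-homotopy}, J. Amer. Math. Soc. \textbf{3} (1990), 389--419.
\bibitem{H} K. Habiro, \emph{Claspers and finite type invariants of links}, Geom. Topol. \textbf{4} (2000), 1--83.
\bibitem{HM} K. Habiro and J.-B. Meilhan, \emph{Finite type invariants and Milnor invariants for Brunnian links}, Internat. J. Math. \textbf{19} (2008), 747--766.
\bibitem{Ho} J. Hoste, \emph{The first coefficient of the Conway polynomial}, Proc. Amer. Math. Soc. \textbf{95} (1985), 299--302.
\bibitem{JS} O. Janzer and B. Sudakov, \emph{On the Tur\'an number of the hypercube}, Forum Math. Sigma \textbf{12} (2024).
\bibitem{KLLT} J. Kim, J. Lee, H. Liu and T. Tran, \emph{Rainbow cycles in properly edge-colored graphs}, Combinatorica \textbf{44} (2024).
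\bibitem{MY} J.-B. Meilhan and A. Yasuhara, \emph{On $C_n$-moves for links}, Pacific J. Math. \textbf{238} (2008), 119--143.
\bibitem{M1} J. Milnor, \emph{Link groups}, Ann. of Math. \textbf{59} (1954), 177--195.
\bibitem{M2} J. Milnor, \emph{Isotopy of links}, in: Algebraic geometry and topology, Princeton Univ. Press, 1957, 280--306.
\bibitem{TY} K. Taniyama and A. Yasuhara, \emph{Clasp-pass moves on knots, links and spatial graphs}, Topology Appl. \textbf{122} (2002), 501--529.
\end{thebibliography}

\end{document}
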